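# Invariance and non-invariance of the visual topology on sublinearly Morse boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott and Incerti-Medici proved that two cubulations of a group, both with factor systems, induce the same visual topology on the sublinearly Morse boundary. We remove the cubical hypotheses on the two spaces. If a group virtually has one such cubulation, then all its geometric actions on arbitrary proper CAT(0) spaces induce the same visual topology, and their Tits boundaries are quasi-isometric. We also show that some hypothesis on the group is necessary: there is a group acting geometrically on a continuum of CAT(0) 2-complexes whose Morse boundaries, with the visual topology, are pairwise not equivariantly homeomorphic. This answers a question of Cashen.

## 1. Introduction

A *model* of a group $G$ is a proper CAT(0) space on which $G$ acts geometrically. Any two models are related by a coarsely equivariant quasi-isometry $\Psi\colon Y\to Y'$.

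Let $\kappa\colon[0,\infty)\to[1,\infty)$ be non-decreasing, concave and sublinear. The endpoints of $\kappa$-Morse rays form a subset $\partial_\kappa Y$ of the visual boundary $\partial Y$. For $\kappa\equiv1$ this is the Morse boundary. Every quasi-isometry $\Psi$ induces a bijection $\partial\Psi\colon\partial_\kappa Y\to\partial_\kappa Y'$ [CS, QR]. We always give $\partial_\kappa Y$ the *visual topology*, inherited from $\partial Y$, and ask whether $\partial\Psi$ is a homeomorphism.

### Previous results

- The full boundary $\partial Y$ depends on the model, even for a right-angled Artin group (Croke–Kleiner [CK]). It does not for hyperbolic groups, or for groups with isolated flats (Hruska–Kleiner [HK]).
- Cashen [Cas] showed that $\partial\Psi$ can be discontinuous for CAT(0) spaces that are not cocompact. He asked whether it must be a homeomorphism when both spaces are cocompact. Vest [Ves] used the same example to show that the curtain model of [PSZ] is not a quasi-isometry invariant.
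- Abbott and Incerti-Medici [AIM, Theorem 1] proved that the equivariant map $\partial\Psi$ is a homeomorphism when **both** models are cube complexes with factor systems and both actions are cubical.
- Goldsborough, Hagen, Petyt and Sisto [GHPS, Theorem 6.10] proved that self-quasi-isometries of a well-behaved hierarchically hyperbolic space descend to its top-level hyperbolic space. With [AIM], this treats non-equivariant maps, but still only between cubical models with factor systems.

### New results

In a geodesic space with base point $o$, the *logarithmic length* of a path is $\int ds/(1+d(o,\cdot))$. Let $\rho_o$ be the associated length metric. Write $d_T$ for the Tits metric, which may take the value $\infty$. Given $\Psi\colon Y\to Y'$, put
$$\mathcal R=\{(\xi,\xi')\in\partial Y\times\partial Y' : x_n\to\xi\text{ and }\Psi x_n\to\xi'\text{ for some sequence }x_n\in Y\}.$$
This relation is closed and projects onto both factors.

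**Theorem A.** *Suppose that some finite-index subgroup of $G$ acts geometrically and cubically on a CAT(0) cube complex with a factor system. Let $Y,Y'$ be **arbitrary** models of $G$, and let $\Psi\colon Y\to Y'$ be a coarsely equivariant quasi-isometry. There is a constant $A$ such that the following hold.*

1. *For all $o,x\in Y$, the sets $\Psi([o,x])$ and $[\Psi o,\Psi x]$ are at Hausdorff distance at most $A$ for the metric $\rho_{\Psi o}$.*
2. *The relation $\mathcal R$ is a quasi-isometry of Tits boundaries: if $(\xi,\xi'),(\eta,\eta')\in\mathcal R$, then $d_T(\xi',\eta')\le A\,d_T(\xi,\eta)+A$, and symmetrically.*
3. *For every $\kappa$, the map $\partial\Psi\colon\partial_\kappa Y\to\partial_\kappa Y'$ is a homeomorphism. Moreover, if $x_n\in Y$ converges to $\xi\in\partial_\kappa Y$, then $\Psi x_n\to\partial\Psi(\xi)$.*

Part (3) contains the theorem of Abbott and Incerti-Medici. Neither model has to be a cube complex, and a cubical model need not have a factor system. By [BHS], the theorem applies to all models of all virtually compact special groups, including right-angled Artin and Coxeter groups.

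The hypothesis on the group cannot be dropped.

**Theorem B.** *There is a finite 2-complex with piecewise Euclidean, locally CAT(0) metrics $d_t$, $t\in[0,t_0]$, where $t_0>0$, with the following property. Let $G$ be its fundamental group and $Y_t$ its universal cover with the metric $d_t$. For all $t\ne t'$ and all $\kappa$, no $G$-equivariant injection $\partial_\kappa Y_t\to\partial_\kappa Y_{t'}$ is continuous. In particular, $\partial\Psi$ is not continuous.*

This answers Cashen's question negatively, even for equivariant maps with bi-Lipschitz constant arbitrarily close to $1$. It also shows that the action of a CAT(0) group on its curtain model depends on the model (Corollary 6.4).

We do not decide whether the spaces $\partial_\kappa Y_t$ are abstractly homeomorphic. Nor do we decide whether Theorem A holds for every cocompactly cubulated group.

**Method.** Section 3 shows that certain product regions of the cube complex are coarsely convex in every model. The energy argument there follows ideas from the superrigidity theorems of Monod [Mon] and Gelander–Karlsson–Margulis [GKM]. Section 4 uses this convexity in an induction over scales with summable errors. Theorem B realises Cashen's logarithmic spiral inside a compact complex. That complex is inspired by the Dicks–Leary presentations [DL] and by the doubling in Wise's non-Hopfian group [Wis].

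## 2. Preliminaries

### 2.1. The logarithmic and Tits metrics

We have $\rho_o\le d$, and moving $o$ a bounded distance changes $\rho_o$ by a bounded factor. Points at distances $r,r'$ along a geodesic from $o$ are at $\rho_o$-distance $|\log\frac{1+r}{1+r'}|$. We use two further properties.

**(L1)** A path of length at most $Ar$ that stays at distance at least $r$ from $o$ has logarithmic length at most $A$. Conversely, consider a path of logarithmic length at most $A$ starting at distance $r$ from $o$. Along it, $1+d(o,\cdot)$ stays within a factor $e^A$ of $1+r$, so its length is at most $Ae^A(1+r)$.

**(L2)** A quasi-isometry $\Psi$ of geodesic spaces is coarsely Lipschitz from $\rho_o$ to $\rho_{\Psi o}$, with constants independent of $o$.

To prove (L2), it suffices to treat a path of logarithmic length at most $1$. Apply $\Psi$ to points at unit spacing along it, join the images by geodesics, and use (L1).

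Now let $Y$ be a proper CAT(0) space, and let $\sigma,\tau$ be rays from $o$ to $\xi,\eta$. The ratio $d(\sigma(r),\tau(r))/r$ increases to $2\sin(\angle(\xi,\eta)/2)$, where $\angle=\min(d_T,\pi)$. Points at finite Tits distance are joined by a Tits geodesic. See [BH, II.9].

**Lemma 2.1.** *If $d_T(\xi,\eta)\le\pi/3$, then $\rho_o(\sigma(r),\tau(r))\le2$ for all $r$. If $\rho_o(\sigma(r),\tau(r))<A$ for all $r$, then $d_T(\xi,\eta)\le k\pi/3$, where $k=\lceil2Ae^{2A}\rceil$.*

*Proof.* In the first case $[\sigma(r),\tau(r)]$ has length at most $r$ and stays at distance at least $r/2$ from $o$.

In the second case let $r$ be large and put $R=e^{-A}(1+r)/2$. By (L1), a path of length at most $kR$ joins $\sigma(r)$ to $\tau(r)$ outside $B(o,R)$. Project it to the sphere of radius $R$ and cut it into $k$ pieces of length at most $R$. As $r\to\infty$, the geodesics from $o$ to the division points subconverge to rays $\sigma=\sigma_0,\dots,\sigma_k=\tau$. By convexity, $d(\sigma_i(t),\sigma_{i+1}(t))\le t$ for all $t$. So consecutive endpoints are at Tits distance at most $\pi/3$. ∎

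We need two facts about a $\kappa$-Morse geodesic ray $\gamma$ from $o$ to $\xi$ [QR].

**(M1)** For all $q,Q$ there is $m$ such that every point $y$ of a $(q,Q)$-quasi-geodesic with endpoints on $\gamma$ satisfies $d(y,\gamma)\le m\,\kappa(d(o,y))$.

**(M2)** The path $\Psi\gamma$ stays at sublinear distance from a ray to $\partial\Psi(\xi)$. In particular, $(\xi,\partial\Psi(\xi))\in\mathcal R$.

Call a boundary point *Tits-isolated* if it is at infinite Tits distance from all other points.

**Lemma 2.2.** *Every $\xi\in\partial_\kappa Y$ is Tits-isolated.*

*Proof.* Otherwise there is a ray $\tau$ from $o$ to a point $\eta$ with $0<d_T(\xi,\eta)\le1/2$. Let $p_r$ be the point of $\tau$ nearest to $\gamma(r)$. Then $d(p_r,\gamma(r))\le r/2$, so $d(o,p_r)\ge r/2$. The path $[o,p_r]\cup[p_r,\gamma(r)]$ is a $(3,0)$-quasi-geodesic. The function $d(\tau(\cdot),\gamma)$ is convex, vanishes at $0$, and is not identically zero, so it grows linearly. This contradicts (M1). ∎

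### 2.2. Cube complexes

Let $X$ be a finite-dimensional CAT(0) cube complex. We work with its vertex set $V$, graph metric $\mathsf d$, medians, and intervals $I(p,q)$. Halfspaces and convex sets are subsets of $V$. A *chain* is a strictly decreasing sequence of halfspaces. For convex $C$, let $\mathcal W(C)$ be the set of hyperplanes crossing $C$, and let $\mathfrak g_C$ be the gate (nearest-point) map. The following facts are standard.

- The hyperplanes separating $p$ from $\mathfrak g_C(p)$ are those separating $p$ from $C$. The gate lies in $I(p,c)$ for all $c\in C$, and depends only on which side of each hyperplane in $\mathcal W(C)$ contains $p$.
- The set $\mathfrak g_C(C')$ is convex, and is crossed by exactly $\mathcal W(C)\cap\mathcal W(C')$.
- If $\mathcal W(C')\subseteq\mathcal W(C)$, then $\mathfrak g_C|_{C'}$ is an isometric embedding that moves all vertices the same distance. It is onto exactly when $\mathcal W(C')=\mathcal W(C)$.
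- The convex hull of the $R$-neighbourhood of $C$ lies in the $(R\dim X)$-neighbourhood of $C$.

For a halfspace $h$, let $\partial h$ be the convex set of vertices in $h$ adjacent to its complement. For $h\supsetneq k$, put
$$E(h,k)=\mathfrak g_{\partial h}(\partial k)\subseteq h\setminus k.$$
The hyperplanes crossing $E(h,k)$ are those transverse to both $h$ and $k$. We have
$$p\notin h,\ q\in k\quad\Longrightarrow\quad I(p,q)\cap E(h,k)\neq\emptyset.\tag{2.1}$$
Indeed, a geodesic from $p$ to $q$ contains vertices $p'\in\partial h$ and $q'\in\partial k$, and $\mathfrak g_{\partial h}(q')\in I(p',q')$.

Let $\mathcal E$ be the family of all sets $E(h,k)$. A factor system [BHS] is a uniformly locally finite family of convex subcomplexes. It contains every $\partial h$ that is not a point, and every gate image of one member in another whose diameter exceeds a fixed constant. Hence, if $X$ is locally finite and has a factor system, then

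**(F)** each vertex lies in only finitely many members of $\mathcal E$.

This is all that we use about factor systems.

## 3. Product regions in an arbitrary model

In Sections 3 and 4, $G$ acts geometrically and cubically on a locally finite CAT(0) cube complex $X$ satisfying (F), and $Y$ is any model of $G$. Fix a coarsely equivariant quasi-isometry $f\colon V\to Y$ and a quasi-inverse $y\mapsto\bar y$.

A *$K$-plate* is a pair $(P,\bar P)$ with the following properties.

- The set $P\subseteq Y$ is either a point, or a closed convex set isometric to $\mathbb R\times Z$ with $Z$ unbounded.
- The set $\bar P\subseteq V$ is convex.
- We have $\bar y\in\bar P$ for all $y\in P$, and $d(f(v),P)\le K$ for all $v\in\bar P$.

**Proposition 3.1.** *There are $K$ and $L\geq 1$ such that every point of $Y$ occurs as the set $P$ of a $K$-plate, and for every chain $h_0\supsetneq\dots\supsetneq h_L$ there is a $K$-plate with $E(h_0,h_L)\subseteq\bar P$.*

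The proof occupies the rest of this section.

### Step 1. Maximal sets of hyperplanes

By (F), there are finitely many $G$-orbits of pairs $(E,e)$ with $e\in E\in\mathcal E$. So $\mathcal E$ consists of finitely many orbits, and the stabiliser of each $E\in\mathcal E$ acts cocompactly on $E$.

A chain is *transverse* to a set of hyperplanes if each member of the chain is transverse to each hyperplane in the set. Call $E\in\mathcal E$ *deep* if it is infinite and there are arbitrarily long chains transverse to $\mathcal W(E)$.

A chain $h_0,\dots,h_L$ is always transverse to $\mathcal W(E(h_0,h_L))$. Since there are finitely many orbits, we can therefore fix $L\geq 1$ so that every $E(h_0,h_L)$ is finite or deep.

We claim that there is no infinite strictly increasing sequence of sets $\mathcal W(E)$ with $E\in\mathcal E$. Otherwise two terms would come from one orbit, and a gate map would give a non-surjective isometric embedding $\iota\colon E\to E$. Choose $R$ so that all orbits of $\operatorname{Stab}(E)$ are $R$-dense in $E$. Choose $v\in E$ whose $(R+1)$-ball in $E$ has maximal cardinality. For each $v'$ in the orbit of $v$, the map $\iota$ sends $B(v',R+1)$ onto $B(\iota v',R+1)$. Thus $\iota(E)$ contains all neighbours in $E$ of each of its vertices. So $\iota$ is onto, a contradiction.

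Consequently, for every deep $E$, the set $\mathcal W(E)$ lies in a maximal member of $\{\mathcal W(E'):E'\text{ deep}\}$. Fix such a maximal member $\mathcal W$. If a chain $h_0,\dots,h_L$ is transverse to $\mathcal W$, then $E(h_0,h_L)$ is infinite, hence deep, and maximality gives
$$\mathcal W(E(h_0,h_L))=\mathcal W.\tag{3.1}$$

### Step 2. A periodic product region in $X$

Take a very long chain $(k_i)$ transverse to $\mathcal W$, and a vertex $p$. Put $F_i=E(k_i,k_{i+L})$ and $p_i=\mathfrak g_{F_i}(p)$. Since $p_i\in F_i\subseteq\partial k_i$, the triples $(k_i,F_i,p_i)$ fall into a bounded number of $G$-orbits. So some $a\in G$ maps the $i$-th triple to the $j$-th, with $i<j$.

Then $ak_i\subsetneq k_i$, so $a$ has infinite order. By (3.1), $a\mathcal W=\mathcal W$, and no hyperplane of $\mathcal W$ separates $p_i$ from $ap_i$. For $n\in\mathbb Z$ put
$$h_n=a^nk_i,\qquad E_n=E(h_n,h_{n+L}),\qquad e_n=\mathfrak g_{E_n}(p_i),\qquad S=\bigcup_nE_n.$$
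Then $\mathcal W(E_n)=\mathcal W$, $aE_n=E_{n+1}$ and $ae_n=e_{n+1}$. Each vertex $v$ lies in $h_n\setminus h_{n+1}$ for a unique integer $n=\nu(v)$. The function $\nu$ is $1$-Lipschitz and equals $n$ on $E_n$.

**Lemma 3.2.** *The convex hull of $S$ lies in a bounded neighbourhood of $S$.*

*Proof.* Let $v$ lie in the hull, let $n=\nu(v)$, and let $w$ be a hyperplane separating $v$ from $E_n$. Then $w\notin\mathcal W$, so $w$ crosses no $E_m$. As $w$ does not separate $v$ from $S$, it separates $e_j$ from $e_{j+1}$ for some $j$.

If $j\ge n+L+1$, the four vertices $v,e_n,e_j,e_{j+1}$ show that $w$ is transverse to $h_{n+1}$ and $h_{n+L+1}$. If $j\le n-L-2$, they show that $w$ is transverse to $h_{n-L}$ and $h_n$. Both cases contradict $w\notin\mathcal W$. This leaves $2L+2$ values of $j$, so $\mathsf d(v,E_n)\le(2L+2)\,\mathsf d(e_0,e_1)$. ∎

### Step 3. Parallel lines in $Y$

The element $a$ is a hyperbolic isometry of $Y$. Let $\lambda>0$ be its translation length and $\ell$ an axis.

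**Lemma 3.3.** *There is $C$ such that every point of $f(S)$ is within $C$ of a geodesic line that is parallel to $\ell$ and lies in the $C$-neighbourhood of $f(S)$.*

*Proof.* Let $H=\operatorname{Stab}(E_0)$, a finitely generated group. The $H$-translates of $E_1$ and $E_{-1}$ all meet a fixed ball about $e_0$, so by (F) there are finitely many. Hence $H\cap a^{\pm1}Ha^{\mp1}$ have finite index in $H$.

The formula $\alpha(e)=\mathfrak g_{E_0}(ae)$ defines an automorphism of $E_0$ fixing $e_0$. It satisfies $\alpha(ge)=aga^{-1}\alpha(e)$ for $g\in H\cap a^{-1}Ha$.

Let $\mathcal M$ be the set of maps $u\colon E_0\to Y$ that are equivariant under some finite-index subgroup $H'\le H$. Each such map is at bounded distance from $f|_{E_0}$. There are $H$-equivariant maps, because finite groups have fixed points in $Y$.

Define the *energy* of $u$ as the weighted average of $d(u(p),u(q))^2$ over the $H'$-orbits of oriented edges $(p,q)$ of $E_0$, with weights $1/|\operatorname{Stab}_{H'}(p,q)|$. This does not depend on $H'$. The formula
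$$(Tu)(e)=a\,u(\alpha^{-1}e)$$
defines an energy-preserving bijection $T$ of $\mathcal M$.

*The energy has a minimum.* First take a minimising sequence $u_n$ among $H$-equivariant maps. These maps are uniformly Lipschitz. We use a standard centraliser argument (compare [Rua]). Choose $g_n\in G$ with $g_nu_n(e_0)$ bounded. For each generator $s$ of $H$, properness leaves finitely many possibilities for $g_nsg_n^{-1}$. After passing to a subsequence, $z_n=g_1^{-1}g_n$ therefore centralises $H$. The maps $z_nu_n$ are $H$-equivariant, and they subconverge to a minimiser among $H$-equivariant maps.

This map also minimises energy in $\mathcal M$. Indeed, let $u$ be equivariant under $H'$, which we may assume is normal. The $H'$-equivariant maps form a complete CAT(0) space for the weighted $L^2$ metric. The finite group $H/H'$ acts on it by isometries, preserving the energy, which is continuous and convex. The circumcentre of the orbit of $u$ is $H$-equivariant and has no more energy than $u$.

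*Minimisers are at constant distance.* If $m,m'$ are the midpoints of $[y,z]$ and $[y',z']$ in a CAT(0) space, then
$$d(m,m')^2\le\tfrac12d(y,y')^2+\tfrac12d(z,z')^2-\tfrac14\big(d(y,z)-d(y',z')\big)^2.$$
This is the standard consequence of Reshetnyak's quadrilateral comparison [KS, §2]. Apply it along each edge to two minimisers $u,u'$ and their pointwise midpoint. It shows that $d(u(e),u'(e))$ is independent of $e$. By convexity, pointwise geodesic interpolations of minimisers are also minimisers.

Let $\mathcal U$ be the uniform closure of the set of minimisers, with the supremum metric. For each $e$, evaluation at $e$ is an isometry from $\mathcal U$ onto a closed convex subset of $Y$. Evaluation at $e_0$ conjugates $T$ to $a$. A non-empty closed convex $a$-invariant set contains an axis of $a$ [BH, II.6.2]. So there is a geodesic line $(u_t)$ in $\mathcal U$ with $Tu_t=u_{t+\lambda}$.

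For each $e\in E_0$, the map $\ell_e(t)=u_t(e)$ is a geodesic line in $Y$, and
$$\ell_e(n\lambda)=a^nu_0(\alpha^{-n}e).$$
Since $\alpha$ fixes $e_0$, the points $\alpha^{-n}e$ form a bounded set, so $\ell_e$ is parallel to $\ell$. Since $u_0$ is at bounded distance from $f|_{E_0}$, the line $\ell_e$ passes uniformly close to $f(e)$ and stays uniformly close to $f(S)$. The lines $a^n\ell_e$ are as required. ∎

### Step 4. Construction of the plates

Let $P$ be the union of all lines parallel to $\ell$. It is closed and convex, and splits as $\mathbb R\times Z$ [BH, II.2.14]. By Lemma 3.3, $f(S)$ lies in a bounded neighbourhood of $P$.

Conversely, let $\ell'$ be a line parallel to $\ell$, with the same orientation. Put $v_n=\overline{\ell'(n\lambda)}$. Then $\nu(v_n)-n$ is bounded, with a bound that may depend on $\ell'$. So $\nu(v_{n+L+1})-\nu(v_n)\ge L+1$ for some $n$. By (2.1), the interval $I(v_n,v_{n+L+1})$ meets some $E_j$.

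Thus $\ell'$ passes within a distance of $f(S)$ that is bounded *independently of $\ell'$*. It therefore passes uniformly close to one of the lines in Lemma 3.3. Parallel lines are at constant distance, so all of $\ell'$ is uniformly close to $f(S)$.

Hence $P$ and $f(S)$ are at finite Hausdorff distance. For $e\in E_0$ we have $\mathsf d(e,e_n)\ge\mathsf d(e,e_0)$ for all $n$. Since $E_0$ is infinite, $Z$ is unbounded.

Now let $E$ be deep with $\mathcal W(E)\subseteq\mathcal W$. Then $E$ lies in a bounded neighbourhood of $E_0$. Let $\bar P$ be the convex hull of a sufficiently large neighbourhood of $S$. By Lemma 3.2, it is at finite Hausdorff distance from $S$. For large $K$ and all $g\in G$, the pair $(gP,g\bar P)$ is then a $K$-plate with $gE\subseteq g\bar P$. There are finitely many orbits of deep sets, so one $K$ works for all of them.

The finite members of $\mathcal E$ have bounded diameter. They are handled by the plates with $P=\{y\}$ and $\bar P$ the convex hull of a ball of fixed large radius about $\bar y$. This proves Proposition 3.1. ∎

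## 4. Geodesics do not spiral

Fix $K,L$ as in Proposition 3.1. We say "plate" for "$K$-plate", and denote a plate by $P$. In this section, constants and $O(\cdot)$ bounds depend only on the data fixed so far.

**Proposition 4.1.** *For all $o,x\in Y$, the sets $[o,x]$ and $f(I(\bar o,\bar x))$ are at uniformly bounded Hausdorff distance for $\rho_o$.*

Let $\sigma$ be the unit-speed geodesic from $o$ to $x$. Put $I=I(\bar o,\bar x)$ and $|v|=\mathsf d(\bar o,v)$.

A *marker with error $\varepsilon$* is a triple $(v,t,P)$, where $P$ is a plate and $t\in[0,d(o,x)]$, such that
$$v\in I\cap\bar P,\qquad d(\sigma(t),P)\le\varepsilon t,$$
and at least one of the following holds:
$$\text{(i)}\ \ v\in I(\bar o,\overline{\sigma(t)}),\qquad\qquad\text{(ii)}\ \ t\ge|v|^{3/2}.$$
Its *size* is $s=|v|$. Below, "large" means larger than a constant.

There is a constant $C_0\geq 1$ such that, when $s$ is large, any point $p\in P$ within $K$ of $f(v)$ satisfies $s/C_0\le d(o,p)\le C_0s$. Since the distance to $P$ is convex,
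$$d(\sigma(r),P)\le C_0s+\varepsilon r\qquad(0\le r\le t).\tag{4.1}$$

**Lemma 4.2.** *If $(v,t,P)$ is a marker of large size with error at most $1/8$, then $f(v)$ is at bounded $\rho_o$-distance from $\sigma$.*

*Proof.* Put $r=8C_0s$. If $t\le r$, then (ii) fails, so (i) holds. A geodesic from $v$ to $\overline{\sigma(t)}$ then has length $O(s)$ and stays at distance at least $s$ from $\bar o$. We conclude by (L1) and (L2).

If $t>r$, then (4.1) gives $p'\in P$ within $r/4$ of $\sigma(r)$. With $p$ as above, it suffices to bound $\rho_o(p,p')$. Put $R=s/(3C_0)$. Both points are at distance between $3R$ and $O(R)$ from $o$. If $d(o,P)\ge R$, use the segment $[p,p']\subseteq P$.

Otherwise choose $q\in P$ with $d(o,q)<R$. Then $P$ is not a point, so $P=\mathbb R\times Z$; write $q=(0,z)$. Move $p$ and $p'$ towards $q$ until they lie on the sphere of radius $2R$ about $q$ in $P$. Each point of this sphere is joined within it to one of the poles $(\pm2R,z)$ by an arc of length at most $\pi R$. Since $Z$ is unbounded, the poles are joined within it by a semicircle. The resulting path from $p$ to $p'$ has length $O(R)$ and stays at distance at least $R$ from $o$. ∎

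**Lemma 4.3.** *There are constants $c\in(0,1/2)$ and $C$ with the following property. Given a marker of large size $s$ with error $\varepsilon\le1$, there is a marker of size in $[cs,(1-c)s]$ with error $\varepsilon+Cs^{-1/2}$.*

*Proof.* Let $(v,t,P)$ be the marker. The gate $\mathfrak g_{\bar P}(\bar o)$ lies in $I(\bar o,v)$. If $\mathsf d(\bar o,\bar P)\le s/2$, choose $v'$ on a geodesic from this gate to $v$ with $|v'|=\lfloor s/2\rfloor$. Then $(v',t,P)$ is a marker with error $\varepsilon$.

Otherwise more than $s/2$ halfspaces contain $\bar P$ but not $\bar o$. Any two of them are nested or transverse. By Dilworth's theorem, they include a chain
$$h_1\supsetneq\dots\supsetneq h_{4n},\qquad n=\lfloor s/(8\dim X)\rfloor.$$
Choose plates $P_j$ with $E(h_j,h_{j+L})\subseteq\bar P_j$. We make two observations.

**(a)** *Let $i\in\{n,2n\}$. Let $[y_0,y_1]$ be a geodesic of length $l$ with $\bar y_0\notin h_i$ and $\bar y_1\in h_{i+n}$. Then there are a point $y'$ on it and $j\in[i,i+n-L]$ such that $\bar y'\in h_{j+L}$ and $d(y',P_j)=O(l/s+1)$.*

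Cut the geodesic into $\lfloor n/(L+1)\rfloor$ equal pieces. The number of halfspaces among $h_i,\dots,h_{i+n}$ containing $\bar y$ goes from $0$ at $y_0$ to $n+1$ at $y_1$. So it increases by at least $L+1$ across some piece $[y,y']$. For a suitable $j$ we have $\bar y\notin h_j$ and $\bar y'\in h_{j+L}$. By (2.1), $I(\bar y,\bar y')$ meets $\bar P_j$. This proves (a).

**(b)** *If $n\le j\le3n-L$ and $w\in I(\bar o,v)\cap h_{j+L}$, there is $v'\in I(\bar o,w)\cap\bar P_j$ with $n\le|v'|\le s-n$.*

By (2.1), we may choose $v'\in I(\bar o,w)\cap E(h_j,h_{j+L})$. Then $v'\in\partial h_j\subseteq h_j\setminus h_{j+1}$. So at least $n$ hyperplanes separate $v'$ from $\bar o$, and at least $n$ separate it from $v$. Since $v'\in I(\bar o,v)$, this proves (b).

Put $t_1=\min(t,s^{3/2})$.

*Case 1: $\overline{\sigma(t_1)}\in h_{2n}$.* Apply (a) to $\sigma|_{[0,t_1]}$ with $i=n$. We obtain $j$ and $y'=\sigma(t')$ with $d(y',P_j)=O(s^{1/2})$. Since $\bar y'\in h_n$, we have $s=O(t')$. Hence
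$$d(\sigma(t'),P_j)=O(s^{-1/2})\,t'.$$
Apply (b) with $w$ the median of $\bar o,v,\bar y'$. The triple $(v',t',P_j)$ satisfies (i) and is the required marker.

*Case 2: $\overline{\sigma(t_1)}\notin h_{2n}$.* If $t<s^{3/2}$, then (i) would hold and would force $\overline{\sigma(t_1)}=\overline{\sigma(t)}\in h_{2n}$. So $t_1=s^{3/2}$. By (4.1), the shortest geodesic from $\sigma(t_1)$ to $P$ has length $l\le C_0s+\varepsilon t_1$. Apply (a) to it with $i=2n$. This gives $j$ with
$$d(\sigma(t_1),P_j)\le l+O(l/s+1)\le\varepsilon t_1+O(s)=\big(\varepsilon+O(s^{-1/2})\big)t_1.$$
Apply (b) with $w=v$. The triple $(v',t_1,P_j)$ satisfies (ii) and is the required marker. ∎

*Proof of Proposition 4.1.* Choose a constant $s_0$, large enough for both lemmas, such that
$$\frac{Cs_0^{-1/2}}{1-\sqrt{1-c}}\le\frac18.$$
The triple $(\bar x,d(o,x),\{x\})$ is a marker with error $0$. Apply Lemma 4.3 repeatedly until the size drops below $s_0$. The sizes decrease geometrically, so the error never exceeds $1/8$.

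We obtain vertices $v_0=\bar x,v_1,\dots,v_m$ of $I$ with $c|v_i|\le|v_{i+1}|\le|v_i|$ and $|v_m|<s_0$. Each $f(v_i)$ is at bounded $\rho_o$-distance from a point $\sigma(r_i)$. For $i<m$ this is Lemma 4.2, and for $i=m$ we take $r_m=0$. By (L1), $1+r_i$ is comparable to $1+|v_i|$. So every point of $\sigma$ is at bounded $\rho_o$-distance from some $\sigma(r_i)$, and hence from $f(I)$.

Conversely, let $v\in I$. We may assume $|v|\ge s_0$, and choose $i$ with $c|v_i|\le|v|\le|v_i|$. Let $w$ be the median of $v,v_i,\bar x$. Both $v$ and $v_i$ lie in $I(\bar o,w)$, and $|w|\le|v|+|v_i|$. The path from $v$ to $v_i$ through $w$ has length $O(|v|)$ and stays at distance at least $|v|$ from $\bar o$. So $\rho_o(f(v),f(v_i))$ is bounded. ∎

## 5. Proof of Theorem A

The spaces $Y,Y'$ are also models of the finite-index subgroup, so we may assume that $G$ itself acts on the cube complex $X$.

**(1)** Apply Proposition 4.1 to $(Y,f)$ and to $(Y',\Psi f)$. The two intervals of $X$ that occur have endpoints at bounded distance. They are therefore at bounded Hausdorff distance, because the median is $1$-Lipschitz in each variable. Now use (L2).

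**(2)** Fix $o\in Y$ and put $o'=\Psi o$. Let $(\xi,\xi')\in\mathcal R$, and let $\sigma,\sigma'$ be the rays from $o,o'$ to these points. We claim that
$$\rho_{o'}(\Psi\sigma(r),\sigma'(r))\text{ is bounded, independently of }r,\xi,\xi'.\tag{5.1}$$
Take $x_n\to\xi$ with $\Psi x_n\to\xi'$. For large $n$, the point $\sigma(r)$ is within $1$ of $[o,x_n]$. By (1), $\Psi\sigma(r)$ is at bounded $\rho_{o'}$-distance from a point $y_n$ of $[o',\Psi x_n]$. By (L1), $1+d(o',y_n)$ is comparable to $1+r$. So we may replace $y_n$ by the point of that geodesic at distance $r$ from $o'$. These points converge to $\sigma'(r)$, which proves (5.1).

Suppose also that $(\eta,\eta')\in\mathcal R$ and $d_T(\xi,\eta)\le\pi/3$. The first part of Lemma 2.1, together with (L2) and (5.1), shows that the rays to $\xi'$ and $\eta'$ stay at uniformly bounded $\rho_{o'}$-distance. The second part then bounds $d_T(\xi',\eta')$ uniformly.

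In general, if $d_T(\xi,\eta)$ is finite, cut a Tits geodesic into at most $3d_T(\xi,\eta)/\pi+1$ pieces of length at most $\pi/3$. Choose a related point of $\partial Y'$ for each division point and add the bounds. The symmetric inequality follows by using a quasi-inverse of $\Psi$.

**(3)** Let $\xi\in\partial_\kappa Y$. By (M2), it is related to $\partial\Psi(\xi)$. By (2), any point related to $\xi$ is at finite Tits distance from $\partial\Psi(\xi)$. By Lemma 2.2, $\partial\Psi(\xi)$ is therefore the only point related to $\xi$.

If $x_n\to\xi$, every accumulation point of $\Psi x_n$ is related to $\xi$. If $\xi_n\to\xi$ in $\partial_\kappa Y$, the same holds for every accumulation point of $\partial\Psi(\xi_n)$, because $\mathcal R$ is closed. By compactness of $Y'\cup\partial Y'$, both sequences converge to $\partial\Psi(\xi)$. So $\partial\Psi$ is continuous, and by symmetry so is its inverse. ∎

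**Remark 5.1 (non-equivariant maps).** Suppose $G$ has a cubulation $X$ with a factor system, and let $\widehat X$ be the hyperbolic space of its largest acylindrical action. By [AIM, Theorem 3], the visual topology on $\partial_\kappa X$ is pulled back from $\partial\widehat X$. By Theorem A, the same holds for every model of $G$. Hence a quasi-isometry between arbitrary models of two such groups induces a homeomorphism whenever it descends to a quasi-isometry of these hyperbolic spaces. In particular, wherever [GHPS, Theorem 6.10] gives invariance for cubical models, it now gives invariance for all models.

## 6. The counterexample

### 6.1. A family of triangulated spirals

Let $\Pi$ be the plane, triangulated with vertex set $\mathbb Z^2$ and edge vectors $(1,0)$, $(0,1)$, $(-1,1)$. Let $N$ be a large even integer, and put $\delta=2\log2/(\sqrt3N)$. Define
$$z_t(m,n)=\exp\Big(\delta\Big[\tfrac{\sqrt3}2m+i\big(n+(\tfrac12+t)m\big)\Big]\Big)$$
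on vertices, and extend affinely over triangles.

As $N\to\infty$ and $t\to0$, the shapes of the image triangles tend uniformly to consistently oriented equilateral triangles. Fix $N\ge100$ and $t_0>0$ so that, for $t\in[0,t_0]$, the orientations are consistent and all angles are within $1/100$ of $\pi/3$.

Then $z_t\colon\Pi\to\mathbb C\setminus\{0\}$ is a local homeomorphism. Its logarithm is equivariant for an isomorphism from $\mathbb Z^2$ to a lattice in $\mathbb C$, so it is a homeomorphism. Thus $\Pi$, with the pulled-back flat metric, is the universal cover of the punctured plane. It has polar coordinates $(r_t,\theta_t)$, and at vertices
$$\theta_t(m,n)=\delta\big(n+(\tfrac12+t)m\big).\tag{6.1}$$
Translation by $(0,N)$ is an isometry that adds $N\delta$ to $\theta_t$. Translation by $(N,0)$ multiplies lengths by exactly $2$, for every $t$.

### 6.2. The complex

Let $Q$ be the triangulated torus $\Pi/N\mathbb Z^2$. Give each triangle $\Delta$ of $Q$ the Euclidean shape of its lifts in the strip $0\le m\le N$. Give each edge of $Q$ the length of its lifts in this strip, using the lifts on $m=0$ rather than those on $m=N$.

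Each side of a triangle now has the length of the corresponding edge, except for the sides on $m=N$. These are twice as long, and we call them *long sides*. Let $e_j$, for $j\in\mathbb Z/N$, be the oriented edge from $(0,j)$ to $(0,j+1)$. These edges have a common length $l$.

Build a complex $B_t$ as follows. Take one vertex, and one loop of the assigned length for each edge of $Q$. For each triangle $\Delta$, take the flat torus
$$T_\Delta=\mathbb C/\langle\text{side vectors of }\Delta\rangle.$$
It consists of the two triangles $\pm\Delta$, and the sides of $\Delta$ give three closed geodesics in it. Attach these to the corresponding loops, preserving base points and orientations. Use a locally isometric double cover for a long side, and an isometry otherwise.

Thus a triangle with boundary $abc$ contributes two cells, with boundary words $abc$ and $cba$, where the letter of a long side is squared. The cell complex does not depend on $t$. The cellwise affine identification $B_t\to B_{t'}$ has bi-Lipschitz constant tending to $1$ as $t'\to t$.

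**Lemma 6.1.** *The complex $B_t$ is locally CAT(0).*

*Proof.* We must show that every embedded cycle in the vertex link has length at least $2\pi$ [BH, II.5.6]. The vertices of the link are the oriented edges of $Q$. The corners of the cells $\pm\Delta$ form a subgraph $\Gamma$. In addition, the midpoints of long sides give two edges of length $\pi$ from $e_j$ to $e_j^{-1}$, for each $j$. Call these *$\pi$-edges*.

Let $M$ be the medial graph of $Q$. Its vertices are the unoriented edges of $Q$, and its edges are the corners of triangles, with their angles as lengths. Forgetting orientations gives a double cover $\Gamma\to M$. A triangle $abc$ of $M$ is covered by the hexagon $a,c^{-1},b,a^{-1},c,b^{-1}$, so it does not lift to a closed loop.

An embedded cycle in $M$ with at most six edges lifts to the planar trihexagonal tiling. It is therefore a triangle, or a hexagon surrounding a vertex of $Q$. These have lengths $\pi$ and $2\pi$, respectively. Any other embedded cycle has length at least $7(\pi/3-1/100)>2\pi$. In particular, every non-trivial closed path in $M$ without backtracking has length at least $\pi$.

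Consider an embedded cycle in $\Gamma$. If its projection to $M$ is embedded, it is not a triangle, so it has length at least $2\pi$. Otherwise the projection splits at a repeated vertex into two closed paths without backtracking, and again has length at least $2\pi$.

A cycle with at least two $\pi$-edges has length at least $2\pi$. If it has exactly one, the remainder is a path in $\Gamma$ from $e_j$ to $e_j^{-1}$. This projects to a closed path without backtracking, so it has length at least $\pi$. ∎

Let $G=\pi_1B_t$, and let $Y_t$ be the universal cover. Put $\Sigma=\{m\ge0\}\subseteq\Pi$. Its boundary is a polygonal line inscribed in $r_t=1$, and $\Sigma$ is the union of the outward radial rays from that line.

For $k\ge0$, a triangle in the strip $kN\le m\le(k+1)N$ is a copy of $2^k\Delta\subseteq\mathbb C$ for the corresponding triangle $\Delta$ of $Q$. Project it to $T_\Delta$, and then to $B_t$. A side wraps $2^k$ times around its loop, unless it lies on $m=(k+1)N$, in which case it wraps $2^{k+1}$ times. So these maps agree on common sides. They lift to a map
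$$\Phi\colon\Sigma\to Y_t,$$
which is independent of $t$ under the affine identifications. Put $v_j=\Phi(0,j)$. The element $g=e_0e_1\cdots e_{N-1}\in G$, based at $v_0$, satisfies $\Phi(p+(0,N))=g\Phi(p)$.

At an interior point of $\Sigma$, the circle of directions maps locally isometrically into the link of the image point. Inside a triangle this holds because $T_\Delta\to B_t$ is locally injective. On edges and at vertices it holds because adjacent triangles map to distinct tori. In a graph of girth at least $2\pi$, a locally geodesic path of length $\pi$ is geodesic. Hence $\Phi$ maps straight segments in the interior of $\Sigma$ to local geodesics, and therefore to geodesics.

### 6.3. A rank-one element

**Lemma 6.2.** *In each $Y_t$, the element $g$ has an axis that does not bound a flat half-plane.*

*Proof.* At the vertex $(N,j)$, the three triangles on the side $m<N$ have total angle $\pi-\delta$. Their corners give a path $\beta_j$ of that length in the link of $v_j$, from $e_{j-1}^{-1}$ to $e_j$.

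The corresponding three cells at $v_j$ have sides close to $2l$ and heights greater than $l$. The vertices $v_{j\pm1}$ are the midpoints of the long sides of the two outer cells. So the three cells contain a Euclidean isosceles triangle $v_{j-1}v_jv_{j+1}$ with base angles $\delta/2$. Its base is a local geodesic, hence equals $[v_{j-1},v_{j+1}]$.

Let $q_j^\pm$ be the direction at $v_j$ towards $v_{j\pm2}$. By the previous paragraph, $q_j^-$ lies on a $\pi$-edge at distance $\delta/2$ from $e_{j-1}^{-1}$. Likewise, $q_j^+$ lies on a $\pi$-edge at distance $\delta/2$ from $e_j$. The path from $q_j^-$ to $q_j^+$ through $\beta_j$ has length exactly $\pi$.

Every other embedded path between these directions is longer. Indeed, any other embedded path between the endpoints of $\beta_j$ has length at least $\pi+\delta$, by Lemma 6.1. A path that uses the far end of either $\pi$-edge travels $\pi-\delta/2$ there, and must also traverse a further whole edge.

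It follows that the vertices $v_{2j}$ lie in order on an axis of $g$, and so do the vertices $v_{2j+1}$. Suppose the even axis bounds a flat half-plane $F$. The directions of $F$ at $v_{2j}$ form a path of length $\pi$ from $q_{2j}^-$ to $q_{2j}^+$. By uniqueness, this path contains $e_{2j}$ in its interior.

A geodesic starting along an edge follows that edge to its end. So $F$ contains $[v_{2j},v_{2j+1}]$, and every odd vertex is an interior point of $F$. The odd axis therefore lies in the interior of $F$. The circle of directions of $F$ at $v_1$ now gives two paths of length $\pi$ from $q_1^-$ to $q_1^+$, a contradiction. ∎

Write $g^\pm$ for the endpoints of the axis. We use three known facts.

- **(D1)** In a proper CAT(0) space, an axis that bounds no flat half-plane is contracting [BF], hence Morse [CS]. So $g^\pm\in\partial_\kappa Y_t$.
- **(D2)** As $k\to+\infty$, the maps $g^{\pm k}$ converge to $g^\pm$ uniformly on compact subsets of $(Y_t\cup\partial Y_t)\setminus\{g^\mp\}$ [Bal, Lemma III.3.3].
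- **(D3)** Let $b_k\in G$ satisfy $b_kv_0\to\xi$ and $b_k^{-1}v_0\to\zeta$. If $d_T(\eta,\zeta)>\pi$, then $b_k\eta\to\xi$. This is a case of $\pi$-convergence [PS, Lemma 19].

**Lemma 6.3.** *If $p_k\in\Sigma$ and $\theta_t(p_k)\to\pm\infty$, then $\Phi(p_k)\to g^\pm$ in $Y_t$. Moreover, $\partial_\kappa Y_t$ is infinite.*

*Proof.* The radial ray at angle $\theta$ maps to a geodesic ray, which depends continuously on $\theta$. Let $\zeta_\theta$ be its endpoint. The part of the radial ray beyond $r_t=1$ lies in a Euclidean half-plane in $\Sigma$, and $\Phi$ embeds this half-plane isometrically. So $\zeta_\theta$ is not Tits-isolated, and $\zeta_\theta\notin\partial_\kappa Y_t$ by Lemma 2.2.

Let $\Sigma_0=\{p\in\Sigma:0\le\theta_t(p)\le N\delta\}$. The only accumulation points of $\Phi(\Sigma_0)$ in $\partial Y_t$ are points $\zeta_\theta$. So its closure misses $g^\pm$. We have $\Phi(p_k)\in g^{j_k}\Phi(\Sigma_0)$ with $j_k\to\pm\infty$, and (D2) gives the first assertion.

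For the second, choose $b_k\in G$ with $b_kv_0\to\zeta_0$ and $b_k^{-1}v_0$ convergent. One of $g^+,g^-$ differs from the latter limit. By Lemma 2.2 and (D3), its translates by $b_k$ converge to $\zeta_0$. Thus $\partial_\kappa Y_t$ is not closed in $\partial Y_t$, so it is infinite. ∎

### 6.4. Proof of Theorem B

Let $t\ne t'$, and consider the vertices
$$p_k=\big(k,\,-\lfloor(1+t+t')k/2\rfloor\big)\in\Sigma.$$
By (6.1),
$$\theta_t(p_k)=\tfrac\delta2(t-t')k+O(1),\qquad\theta_{t'}(p_k)=-\tfrac\delta2(t-t')k+O(1).$$
The complex has one vertex, so $\Phi(p_k)=b_kv_0$ for some $b_k\in G$. Replace $g$ by $g^{-1}$ if $t<t'$. Lemma 6.3 then gives
$$b_kv_0\to g^+\ \text{ in }Y_t,\qquad b_kv_0\to g^-\ \text{ in }Y_{t'}.$$
Pass to a subsequence so that $b_k^{-1}v_0$ converges to $\zeta$ in $Y_t$ and to $\zeta'$ in $Y_{t'}$.

Let $\varphi$ be any equivariant injection from $\partial_\kappa Y_t$ into the set of Tits-isolated points of $\partial Y_{t'}$. By Lemma 2.2, this includes all equivariant injections into $\partial_\kappa Y_{t'}$. Since $\partial_\kappa Y_t$ is infinite, it contains a point $\eta$ with
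$$\eta\notin\{g^-,\zeta\},\qquad\varphi(\eta)\notin\{g^-,\zeta'\}.$$
By (D2) and (D3), both $g^k\eta$ and $b_k\eta$ converge to $g^+$ in $\partial_\kappa Y_t$. The same facts in $Y_{t'}$ give
$$\varphi(g^k\eta)=g^k\varphi(\eta)\to g^+,\qquad\varphi(b_k\eta)=b_k\varphi(\eta)\to g^-.$$
So $\varphi$ is not continuous at $g^+$. ∎

**Corollary 6.4.** *For $t\ne t'$, there is no coarsely $G$-equivariant quasi-isometry between the curtain models of $Y_t$ and $Y_{t'}$.*

*Proof.* By [PSZ], the curtain model of a proper CAT(0) space is roughly geodesic and hyperbolic. Its Gromov boundary embeds homeomorphically and equivariantly in the visual boundary. The image contains the Morse boundary and consists of visibility points. Such points are at angle $\pi$ from all others, so they are Tits-isolated. A coarsely equivariant quasi-isometry would therefore induce a continuous map $\varphi$ of the kind just excluded, with $\kappa\equiv1$. ∎
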